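\documentclass[pra,10pt,onecolumn,aps]{revtex4-1}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{physics}

\begin{document}

\title{Dynamics of X-state and absence of resonances in anisotropic Heisenberg chain with magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study fidelity dynamics in the open anisotropic Heisenberg chain of $N$ spins with uniform couplings and uniform field. For every $N$ and almost all values of the four parameters, the energy gaps are shown to be nondegenerate and pairwise incommensurate, which determines all stationary and all periodic states. For sufficiently large $N$ we find every rational relation among the $2^N$ levels. The first resonance has order exactly $2^{N-1}$, and an X-state which is not stationary never returns to itself.
\end{abstract}

\maketitle

\section{Introduction}
How far a state moves under unitary evolution, and whether it comes back, are conveniently measured by fidelity \cite{Jozsa,Gorin}. We use the form \cite{Wang}
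\begin{align}
\mathcal F(\rho,\sigma)=\frac{\Tr(\rho\sigma)}{\sqrt{\Tr(\rho^2)\Tr(\sigma^2)}}\, .
\end{align}
Vinod, Muthuganesan and Sankaranarayanan \cite{Vinod} computed it for X-states of two spins with anisotropic Heisenberg interaction. They found that Bell diagonal states are stationary at zero field. In a field, a two parametric family stays stationary and the others evolve periodically.

For longer chains these questions depend on the arithmetic of the energy levels. A spectrum obeys the $k$-th no-resonance condition if two sums of $k$ levels are equal only when they have the same terms. The case $k=2$, known as nondegenerate gaps, is the standard hypothesis in the theory of equilibration \cite{Reimann,Linden}. Higher orders are assumed in work on fidelity statistics and ergodicity \cite{Venuti,Kaneko,Mark}. Keating, Linden and Wells \cite{Keating} proved $k=1$ for generic translation invariant rings of odd prime length. Huang \cite{Huang} proved $k=2$ for generic local Hamiltonians, and Lee, Pilatowsky-Cameo and Choi \cite{Lee} recently extended this to every $k$, leaving systems with symmetries open. Both proofs need couplings which vary independently from site to site. For uniform couplings we know of no proof at arbitrary length even for $k=2$, and on a ring this is a standing conjecture \cite{HuangHarrow,Pilatowsky}. For the Heisenberg chain itself, Shiraishi \cite{Shiraishi} excluded nontrivial local conserved quantities in the anisotropic case with field, and Galois groups have been studied for short isotropic chains \cite{Milewski,Bellwood}.

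In this article, we treat the open chain of $N$ spins with the same four parameters as in Ref.~\cite{Vinod}. For almost all parameters and every $N$, we prove that the gaps are nondegenerate and pairwise incommensurate. For $N\ge N_0$, where $N_0$ is an absolute constant which we do not compute, we prove that all rational relations among the levels come from the traces of the symmetry sectors. The $k$-th no-resonance condition then holds precisely when $k<2^{N-1}$. These results give the stationary states, the periodic states and the long time statistics of the fidelity. The use of a free fermion point to prove a generic spectral property follows Ref.~\cite{Keating}, and the treatment of linear relations among roots as a representation of the Galois group is classical \cite{Girstmair}. The main new step is to determine the orbits of this group from resonances in which one magnon splits into three.

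\section{THE MODEL AND EVOLUTION}
The Hamiltonian is
\begin{align}
H=\frac12\sum_{j=1}^{N-1}\left(J_x\sigma^x_j\sigma^x_{j+1}+J_y\sigma^y_j\sigma^y_{j+1}+J_z\sigma^z_j\sigma^z_{j+1}\right)+\frac{\mathcal B}{2}\sum_{j=1}^N\sigma^z_j .
\end{align}
We put $(a,b,g,h)=(J_x,J_y,J_z,\mathcal B)/2$ and $H=H_0+gV$, with $V=\sum_j\sigma_j^z\sigma_{j+1}^z$. In the energy basis, with $\hbar=1$, the fidelity between initial and evolved states is
\begin{align}
\mathcal F(t)=\frac{1}{\Tr\rho^2}\sum_{\mu,\nu}|\rho_{\mu\nu}|^2e^{-i(E_\mu-E_\nu)t}. \label{fid}
\end{align}

We call the parameters \emph{generic} if they are real and algebraically independent over $\mathbb Q$. This excludes a set of measure zero which does not depend on $N$. By the Lindemann--Weierstrass theorem, $(e^{\sqrt2},e^{\sqrt3},e^{\sqrt5},e^{\sqrt7})$ is generic. Suppose a function is algebraic over $\mathbb Q(a,b,g,h)$, holomorphic near a generic point, and zero at that point. Then it vanishes identically. Otherwise it would satisfy an equation over $\mathbb Q[a,b,g,h]$ with nonzero constant term, and that term would vanish at the point. Hence it suffices to study relations $\sum_\mu n_\mu E_\mu=0$ which hold identically in the parameters.

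The Hamiltonian commutes with the parity $P=\prod_j\sigma^z_j$ and the reflection $R$ of the chain. For $N\ge3$ their eigenvalues $p,r=\pm1$ define four nonempty sectors. Let $D_{pr}$ be the dimension of a sector, $\tau_{pr}$ the trace of $H$ on it, and $\ell=\lfloor N/2\rfloor$. Writing $R$ as a product of swaps, and using $\Tr[\mathrm{SWAP}\,(A\otimes B)]=\Tr AB$, we obtain
\begin{align}
N\text{ even}:&\quad D_{pr}=2^{N-2}+r(1+p)2^{\ell-2}, &\tau_{pr}&=r\,2^{\ell-2}\left[(1+p)g+(1-p)(a+b)\right],\nonumber\\
N\text{ odd}:&\quad D_{pr}=2^{N-2}+r\,2^{\ell-1}, &\tau_{pr}&=pr\,2^{\ell-1}h . \label{traces}
\end{align}

\section{FREE FERMIONS AND ENERGY GAPS}
Following Ref.~\cite{LSM}, introduce the Majorana operators $A_j=(\prod_{l<j}\sigma^z_l)\sigma^x_j$ and $B_j=(\prod_{l<j}\sigma^z_l)\sigma^y_j$. Then
\begin{align}
H_0=-i\sum_{j,l}T_{jl}A_jB_l,\qquad T=h-aS-bS^{T},\qquad V=\sum_jA_jA_{j+1}B_jB_{j+1},
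\end{align}
where $S$ is the $N\times N$ shift matrix, $S_{j+1,j}=1$. Put $L=N+1$ and let $\mathsf R$ be the matrix of $j\mapsto L-j$. The matrix $M=T\mathsf R$ is symmetric. Let $\lambda_k$ and $\xi_k$ be its eigenvalues and orthonormal eigenvectors. The operators $s_k=-i(\xi_k\cdot A)(\mathsf R\xi_k\cdot B)$ are commuting involutions, and $H_0=\sum_k\lambda_ks_k$. Its eigenstates are therefore labelled by $s\in\{\pm1\}^N$. The operator $V$ changes zero, two or four of the signs, and its diagonal elements are
\begin{align}
V_{ss}=\sum_{k<l}W_{kl}s_ks_l,\qquad W_{kl}=\sum_j(\xi_k\wedge\xi_l)(j)\,(\mathsf R\xi_k\wedge\mathsf R\xi_l)(j), \label{diag}
\end{align}
where $(\xi\wedge\xi')(j)=\xi(j)\xi'(j+1)-\xi(j+1)\xi'(j)$.

We first show that analytic continuation in the parameters produces every permutation of the $\lambda_k$. It suffices to take $b=0$ and $h=1$, where $M^2=TT^T=1+a^2-a\,(S+S^T+a\ketbra{1}{1})$. Expanding the determinant gives $\lambda^2=1+a^2-ay$, where $y$ solves
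\begin{align}
\Lambda(y)=a,\qquad \Lambda(2\cos\theta)=\frac{\sin(N+1)\theta}{\sin N\theta}. \nonumber
\end{align}
The rational function $\Lambda$ has degree $N$ and only simple poles, including the one at infinity. Differentiating $\Lambda=\cos\theta+\sin\theta\cot N\theta$ gives
\begin{align}
(y^2-4)\Lambda'=(2N+1)y\Lambda-2N\Lambda^2-2(N+1). \nonumber
\end{align}
At a critical point this forces $\Lambda\ne0$ and determines $y$ from $\Lambda$. A further derivative gives $(y^2-4)\Lambda''=(2N+1)\Lambda\neq0$ there. So a loop around any critical value exchanges exactly two roots. The monodromy group of a rational function is transitive, and a transitive group generated by transpositions is the full symmetric group $S_N$.

The linear relations among the functions $\lambda_k$ thus form an $S_N$-invariant subspace of $\mathbb C^N$. It contains neither $(1,\dots,1)$ nor $(1,-1,0,\dots,0)$, because $\Tr M$ equals $h$ or $-(a+b)$ and the $\lambda_k$ are distinct. Hence the $\lambda_k$ are linearly independent, and the $2^N$ functions $\sum_ks_k\lambda_k$ are distinct. Near a base point with $g=0$ at which their values are distinct, the levels are holomorphic functions of the four parameters,
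\begin{align}
E_s=\sum_ks_k\lambda_k+gV_{ss}+g^2\sum_{s'\ne s}\frac{|V_{s's}|^2}{\sum_k(s_k-s'_k)\lambda_k}+O(g^3), \label{pert}
\end{align}
where the expansion is written for real $a,b,h$. Let $G$ be the Galois group over $\mathbb C(a,b,g,h)$ of the field generated by the $E_s$. It permutes the labels $s$ and preserves each sector. Continuation along loops in $g=0$ shows that $G$ contains $S_N$, acting on the coordinates of $s$.

Explicit formulas are available near the isotropic point. Put $a=1+\kappa$ and $b=1-\kappa$, and take the base point with $\kappa$ small and $h$ near $4$. At $\kappa=0$,
\begin{align}
\xi_k(j)=\phi_k(j)=\sqrt{2/L}\,\sin j\theta_k,\qquad \lambda_k=(-1)^{k+1}(h-2\gamma_k),\qquad \theta_k=\pi k/L,\quad \gamma_k=\cos\theta_k . \nonumber
\end{align}
With $x=j+\frac12$, we have the identities
\begin{align}
\sin j\alpha\wedge\sin j\beta=\sum_{\epsilon=\pm}\epsilon\,\sin\frac{\epsilon\beta-\alpha}{2}\,\sin x(\alpha+\epsilon\beta),\qquad
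\sum_{j=0}^{N}\cos x\psi=0\quad\text{for }\psi\in\tfrac{\pi}{L}\mathbb Z\setminus2\pi\mathbb Z . \label{trig}
\end{align}
Since $\phi_k\wedge\phi_l$ vanishes at $j=0$ and $j=N$, they give
\begin{align}
W_{kl}=(-1)^{k+l}\,\frac2L\left(1-\gamma_k\gamma_l+\delta_{k+l,L}\,\gamma_k^2\right)\qquad(\kappa=0). \label{W}
\end{align}
The row sum $\frac L2\sum_{l\ne k}W_{kl}$ is $(-1)^k\gamma_k-1$ for even $N$, and $2\gamma_k^2-1-(-1)^k$ for odd $N$. For $N\ge3$ its values at $k=1$ and $k=2$ differ. For $N\ge4$ we also have $W_{13}+W_{24}-W_{12}-W_{34}>0$.

The linear relations among the functions $W_{kl}$ form an $S_N$-invariant space. The representation of $S_N$ on pairs is a sum of inequivalent irreducible parts: the constants, the span of differences of rows, and for $N\ge4$ the span of four-term combinations of the above kind. We have just excluded the last two. Hence for $N\ge3$ any relation among the $W_{kl}$ has all its coefficients equal.

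Now suppose that $\sum_sn_sE_s=0$ and $\sum_sn_s=0$, with $n\ne0$ supported on at most four labels. At $g=0$ we get $\sum_sn_ss_k=0$ for each $k$. So every coordinate which is not constant on the support divides it into two pairs, on each of which $n$ sums to zero. Two different divisions are needed to distinguish the labels, and all three would force $n=0$. Thus the labels are obtained from one label $s$ by flipping the sets $\emptyset,I,I',I\cup I'$, with $I,I'$ disjoint and nonempty, and $n\propto(1,-1,-1,1)$. The first order in $g$ then gives
\begin{align}
\sum_{k\in I,\,l\in I'}s_ks_lW_{kl}=0 . \nonumber
\end{align}
For $N\ge3$ this relation has both zero and nonzero coefficients, which is impossible. For $N=2$ the levels are $g\pm\sqrt{4h^2+(a-b)^2}$ and $-g\pm(a+b)$, and their only relation is the vanishing of the total sum. We have therefore proved the following.

\medskip\noindent\textbf{Result 1.} \textit{For every $N\ge2$ and generic parameters, the levels are nondegenerate, and the gaps of two different pairs of levels have irrational ratio.}

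\section{MAGNON RESONANCES}
From now on $N$ is large, and the constants in $O(\cdot)$ do not depend on $N$ except in expansions in $\kappa$. Put $e_k=(-1)^{k+1}\lambda_k$, and say that mode $k$ is occupied by a magnon if $s_k=(-1)^{k+1}$. We identify a label with its set of occupied modes. At $g=0$ its level is $2\mathcal E(s)-\sum_ke_k$, where $\mathcal E(s)=\sum_{k\in s}e_k$. Each magnon changes $P$. We shall construct points where one magnon can split into three, while no other transition caused by $V$ is resonant.

Write $T=T_0+\kappa K$ with $K=S^T-S$. Reflection reverses the sign of $\kappa$, and perturbation theory for $M$ gives
\begin{align}
\xi_k&=\phi_k+\kappa\chi_k+O(\kappa^2), &\chi_k&=(T_0+h-2\gamma_k)^{-1}K\phi_k,\nonumber\\
e_k&=h-2\gamma_k+\kappa^2f_k+O(\kappa^4), & f_k&=K\phi_k\cdot\chi_k . \label{exp}
\end{align}
Here $(K\phi_k)(j)=2\sqrt{2/L}\,\sin\theta_k\cos j\theta_k$. Solving the difference equation with zero boundary values at $j=0,L$, we find
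\begin{align}
\chi_k(j)=\sqrt{\frac2L}\,\frac{\sin\theta_k}{h-2\gamma_k}\,(\cos j\theta_k-w_j),\qquad w_j=\frac{z^j+(-1)^kz^{L-j}}{1+(-1)^kz^L}, \nonumber
\end{align}
where $z+z^{-1}=2(h-\gamma_k)$ and $0<z<1/4$. Summation by parts gives $\sum_{j=1}^Nw_j\cos j\theta_k=(\gamma_k-w_1)/(h-2\gamma_k)$, so that
\begin{align}
f_k=\frac{2\sin^2\theta_k}{h-2\gamma_k}\left[1-\frac2L\left(1+\frac{\gamma_k-w_1}{h-2\gamma_k}\right)\right]. \label{f}
\end{align}
In terms of the modes, the same vector is
\begin{align}
\chi_k=\sum_{l+k\ \mathrm{odd}}\Gamma_k(\theta_l)\phi_l,\qquad \Gamma_k(\vartheta)=\frac{2\sin\theta_k\sin\vartheta}{L(\gamma_k-\cos\vartheta)(h-\gamma_k-\cos\vartheta)} . \label{chi}
\end{align}

Fix distinct integers $k_1,k_2,k_3,m\ge4$, put $k_4=L-m$, and suppose that $k_1+k_2+k_3+k_4$ is odd. The resonance condition
\begin{align}
\delta\equiv e_{k_1}+e_{k_2}+e_{k_3}-e_{k_4}=0 \label{res}
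\end{align}
defines a curve $h=h_*+h_2\kappa^2+O(\kappa^4)$. By (\ref{exp}) and (\ref{f}),
\begin{align}
h_*=\gamma_{k_1}+\gamma_{k_2}+\gamma_{k_3}+\gamma_m=4-O(L^{-2}),\qquad h_2=O(L^{-2}). \nonumber
\end{align}
Let $\sigma$ be any set of modes disjoint from $\{k_1,\dots,k_4\}$. We call $\sigma\cup\{k_1,k_2,k_3\}$ a \emph{split} state and $\sigma\cup\{k_4\}$ a \emph{merged} state. The matrix element of $V$ between them has a modulus $\mathcal A$ which does not depend on $\sigma$.

Let us compute $\mathcal A$. In terms of the magnon operators $d_k$, the site fermion is $(A_j-iB_j)/2=\sum_k[\phi_k(j)d_k+\kappa\chi_k(j)d_k^\dagger]+O(\kappa^2)$. The quartic part of $V$ is four times the sum of products of neighbouring site occupations. Reading off the coefficient of $d^\dagger_{k_1}d^\dagger_{k_2}d^\dagger_{k_3}d_{k_4}$, we get
\begin{align}
\mathcal A=4\Big|\kappa\sum_{\rm cyc}\sum_j(\phi_{k_1}\wedge\phi_{k_2})(j)\,(\chi_{k_3}\wedge\phi_{k_4})(j)\Big|+O(\kappa^2), \nonumber
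\end{align}
where the first sum is over cyclic permutations of $1,2,3$. By (\ref{trig}) and (\ref{chi}),
\begin{align}
\chi_{k_3}\wedge\phi_{k_4}=\frac2L\sum_\vartheta\Gamma_{k_3}(\vartheta)\sin\frac{\theta_{k_4}-\vartheta}{2}\,\sin x(\vartheta+\theta_{k_4}), \nonumber
\end{align}
with $\vartheta=\theta_l$ running over a full period and $l+k_3$ odd. Put $\alpha_i=\theta_{k_i}$ and $\beta=\theta_m$. The sum over $j$ selects $\vartheta=\pm(\alpha_1+\epsilon\alpha_2)-\theta_{k_4}$. On the curve (\ref{res}) we thus obtain $\mathcal A=16L^{-2}|\kappa\,\mathcal S|+O(\kappa^2)$, where
\begin{align}
\mathcal S=\sum_{\rm cyc}\sum_{\epsilon,\zeta=\pm}\frac{\epsilon\zeta\,\sin\alpha_3\,\sin\frac{\epsilon\alpha_2-\alpha_1}{2}\,\sin\frac{\psi+\zeta\beta}{2}\,\sin\psi}{(\cos\alpha_3+\cos\psi)(h_*-\cos\alpha_3+\cos\psi)},\qquad \psi=\alpha_1+\epsilon\alpha_2+\zeta\beta,
\end{align}
and $h_*=\cos\alpha_1+\cos\alpha_2+\cos\alpha_3+\cos\beta$.

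As a function of the four angles, $\mathcal S$ is independent of $N$, meromorphic, and analytic at the origin. It is not identically zero. Indeed, along the hyperplane $\alpha_1+\alpha_2+\alpha_3+\beta=\pi$ only the three terms with $\epsilon=\zeta=+$ have a pole, and their total residue is $-\frac12$ times
\begin{align}
\sum_{\rm cyc}\frac{\sin\alpha_3\,[\cos(\alpha_3+\alpha_1)-\cos(\alpha_3+\alpha_2)]}{h_*-2\cos\alpha_3}. \nonumber
\end{align}
At $(\alpha_1,\alpha_2,\alpha_3,\beta)=(0,\frac\pi3,\frac\pi2,\frac\pi6)$ this sum is $\frac{\sqrt3-1}{2}+0-\frac{\sqrt3}{2}=-\frac12$. Hence the Taylor series of $\mathcal S$ has a lowest nonzero homogeneous part. For any prescribed parities we can choose $k_1,k_2,k_3,m$ at which this polynomial does not vanish. Then $\mathcal S\ne0$ for all large $L$.

For each parity of $N$, we fix one such choice for each of three types:
\begin{align}
\text{I}:&\quad k_1,k_2,k_3\text{ odd},\ k_4\text{ even};\nonumber\\
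\text{II}:&\quad k_1,k_2,k_3\text{ even},\ k_4\text{ odd};\nonumber\\
\text{III}:&\quad k_1,k_2,k_4\text{ odd},\ k_3\text{ even}.\nonumber
\end{align}
Let $C$ be the largest of all the chosen $k_1,k_2,k_3,m$. It is an absolute constant.

Next we show that certain other equalities cannot hold identically along the curve (\ref{res}). We use the following fact. If a sum $\sum_in_i\gamma_i$ with bounded indices and bounded integer coefficients vanishes and $L$ is large, then all $n_i$ vanish. The reason is that finitely many nonzero trigonometric polynomials have no zeros in some interval $(0,\theta_0)$.

(a) Suppose $e_i+e_j=e_k+e_l$ for four distinct modes. The orders $\kappa^0$ and $\kappa^2$ give $\gamma_i+\gamma_j=\gamma_k+\gamma_l$ and $f_i+f_j=f_k+f_l$. We may assume $\gamma_i>\gamma_k>\gamma_l>\gamma_j$. Replacing $w_1$ by $z$ in (\ref{f}) gives $f_k=\Phi_L(\gamma_k)+O(4^{-L})$, where $\Phi_L(\gamma)$ tends to $(1-\gamma^2)/(2-\gamma)$ uniformly on $[-1,1]$ together with two derivatives. The limit has second derivative $-6/(2-\gamma)^3$, so $\Phi_L''\le-1/5$ for large $L$. Therefore
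\begin{align}
f_k+f_l-f_i-f_j\ge\tfrac15(\gamma_i-\gamma_k)(\gamma_i-\gamma_l)-O(4^{-L})>0, \nonumber
\end{align}
because the product is at least a constant times $L^{-4}$. This is a contradiction.

(b) Suppose $e_i+e_j+e_k=e_l$ for four distinct modes. Then $\gamma_i+\gamma_j+\gamma_k+\gamma_{L-l}=h_*=4-O(L^{-2})$. So $i,j,k,L-l$ are bounded, and hence are a permutation of $k_1,k_2,k_3,m$. If $L-l=m$, the equality is (\ref{res}) itself. Otherwise, say $L-l=k_1$. Subtracting (\ref{res}) gives $e_m+e_{L-m}=e_{k_1}+e_{L-k_1}$, which is excluded by (a).

(c) Suppose $\mathcal E(\sigma)=\mathcal E(\sigma')$, where both sets avoid $k_1,\dots,k_4$ and $\sigma\subset\{1,\dots,4C\}$. The order $\kappa^0$ bounds $|\sigma'|$, and the order $\kappa^2$ then gives $\sum_{k\in\sigma'}f_k=O(L^{-2})$. By (\ref{f}), $f_k$ is at least a positive constant times $\sin^2\theta_k$. So $\sigma'=X\cup(L-Y)$ with $X,Y$ sets of bounded integers. With $n=|\sigma|-|\sigma'|$, the order $\kappa^0$ reads
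\begin{align}
n(\gamma_{k_1}+\gamma_{k_2}+\gamma_{k_3}+\gamma_m)=2\Big(\sum_{i\in\sigma}\gamma_i-\sum_{i\in X}\gamma_i+\sum_{i\in Y}\gamma_i\Big), \nonumber
\end{align}
and this must hold coefficient by coefficient. Adding the coefficients gives $n=2|Y|$. If $n\ne0$, the coefficients of $\gamma_{k_1},\gamma_{k_2},\gamma_{k_3}$ give $n=2$ and $|Y|\ge3$, a contradiction. So $Y$ is empty and $\sigma'=\sigma$.

The $e_k$ are positive and distinct, so no other signed sum over two or four modes vanishes. Only finitely many analytic functions of $\kappa$ are involved. Taking $\kappa\ne0$ small enough, we obtain for each type a real \emph{resonance point}, with $g=0$, at which:
\begin{enumerate}
\item[(i)] $\delta=0$ and $\mathcal A\ne0$, and no signed sum of two or four distinct $e_k$ other than $\pm\delta$ vanishes;
\item[(ii)] a split or merged state with $\sigma\subset\{1,\dots,4C\}$ is the only state of its kind with its energy;
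\item[(iii)] $0<e_1<\dots<e_N$ and $e_k=4-2\gamma_k+O(L^{-2})$.
\end{enumerate}
These points and the base point lie in a connected complex region where the $e_k$ are single valued, so the labels mean the same at all of them.

\section{RELATIONS AMONG THE LEVELS}
Let $q$ be one of the four labels $\emptyset,\{1\},\{2\},\{1,3\}$. Let $\bar q$ be its complement and $G_q$ its stabilizer in $G$. We shall find the orbits of $G_q$, and deduce the relations from them.

Let $\mathcal O$ be a $G_q$-invariant set of labels and $\varphi$ a polynomial. By the Galois correspondence, $Z=\sum_{s\in\mathcal O}\varphi(E_s)$ is a polynomial in $E_q$ with coefficients rational in the parameters. By (iii), at a resonance point $E_q$ is a simple eigenvalue within its eigenspace of $P$. So $E_q$ is holomorphic, and $Z$ is meromorphic, in a full complex neighbourhood of that point. Moreover $Z$ is integral over $\mathbb C[a,b,g,h]$, as the levels are. It is therefore locally bounded, and hence holomorphic.

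In particular, the coefficient of $g^2$ in $Z$ stays bounded near the resonance point. We compute it from (\ref{pert}), multiply by $\delta$, and approach the point through real parameters. By (i) only transitions between split and merged states survive, and
\begin{align}
\mathcal A^2\Big[\sum_{s\in\mathcal O\ \rm split}\varphi'(E_s)-\sum_{s\in\mathcal O\ \rm merged}\varphi'(E_s)\Big]=0 . \label{balance}
\end{align}
Since $\varphi$ is arbitrary, \textit{the set $\mathcal O$ contains equally many split and merged states of each energy.}

Let $U$ and $U'$ be the sets of modes where the sign vector $q$ is $-1$ and $+1$ respectively. Among the modes $k\ge4$, the odd ones lie in $U$ and the even ones in $U'$. We say that $s$ has \emph{class} $(u,v)$ if it differs from $q$ in $u$ modes of $U$ and $v$ modes of $U'$. All permutations of $U$ and of $U'$ belong to $G_q$, so each orbit is a union of classes. By (\ref{balance}) and (ii), for $0\le u,v\le C$ the three types of resonance put the following classes in the same orbit:
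\begin{align}
(u+3,v)\sim(u,v+1),\qquad (u,v+3)\sim(u+1,v),\qquad (u+2,v+1)\sim(u+1,v). \nonumber
\end{align}
These moves reduce any class with $0<\max(u,v)\le C$ to one of $(1,1)$, $(1,0)$, $(0,1)$, $(2,0)$, $(0,2)$, $(1,2)$. Further, $(0,2)\sim(3,1)\sim(2,0)$ and $(1,2)\sim(4,1)\sim(3,0)\sim(0,1)$. So every such class is equivalent to one of
\begin{align}
(1,1),\quad(1,0),\quad(0,1),\quad(2,0). \label{four}
\end{align}

We first apply this to an orbit of the whole group $G$, taking $q=\emptyset$. Let $Q$ be the number of odd magnons minus the number of even magnons. The labels with a given $Q$ form one $S_N$-orbit. The lowest of them in energy is $\{1,3,\dots,2Q-1\}$ for $Q\ge0$, and $\{2,4,\dots,2|Q|\}$ for $Q<0$. By (iii), these lowest energies increase strictly in the order $Q=0,1,-1,2,-2,\dots$ So a $G$-orbit has a unique lowest state, the same at all resonance points. If this state had $|Q|\ge C$, it would be split for type I or II. Then (\ref{balance}) would supply a merged state of equal energy in the orbit, contrary to uniqueness. Hence every $G$-orbit contains one of the classes (\ref{four}). As $G$ preserves the four sectors, \textit{its orbits are exactly the sectors}, and our four choices of $q$ lie in different sectors.

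Now let $\mathcal O$ be an orbit of $G_q$. Let $s\in\mathcal O$ minimize $\mathcal E_0(s)=\sum_{k\in s}(4-2\gamma_k)$, which differs from $\mathcal E(s)$ by $O(1/N)$ at each resonance point. If $s$ has class $(u,v)$, it arises from $q$ by flipping the $u$ modes of $U$ and the $v$ modes of $U'$ which cost least energy. If $s=\bar q$ then $\mathcal O=\{\bar q\}$, since every other class contains a state lower than $\bar q$. We claim that otherwise $\max(u,v)<C$.

Suppose not. Then either $u\ge C$ and $v<|U'|$, or $v\ge C$ and $u<|U|$. We treat the first case with type I; the second is treated in the same way with type II. In $s$ the modes $k_1,k_2,k_3$ are occupied and the highest even mode is empty. If $k_4$ is occupied, move its magnon to that mode, at a cost $O(L^{-2})$. This gives a split state in $\mathcal O$. By (\ref{balance}) there is a merged state $s'\in\mathcal O$ with
\begin{align}
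\mathcal E_0(s')\le\mathcal E_0(s)+O(1/N). \nonumber
\end{align}
So no transposition within $U$ or $U'$ lowers $\mathcal E_0(s')$ by more than $O(1/N)$. As $k_1$ is empty in $s'$, every occupied odd mode $i$ has $i=O(\sqrt N)$. As $k_4$ is occupied, every empty even mode $i$ has $L-i=O(\sqrt N)$. Thus all but $O(\sqrt N)$ signs of $s'$ are equal, and
\begin{align}
\mathcal E_0(s)=2N+O(\sqrt N). \label{high}
\end{align}

The stabilizer of $s'$ in $S_N$ permutes these equal signs freely, whereas $q$ has $N/2+O(1)$ signs of each kind. Hence $|G_{s'}q|\ge2^{N-o(N)}$. Counting the $G$-orbit of the pair $(q,s')$ in two ways gives
\begin{align}
|Gq|\,|G_qs'|=|Gs'|\,|G_{s'}q| . \nonumber
\end{align}
The sets $Gq$ and $Gs'$ are sectors, of size $2^{N-2}(1+o(1))$, so $|\mathcal O|\ge2^{N-o(N)}$. There are at most $L^2$ classes, of sizes $\binom{|U|}{u}\binom{|U'|}{v}$. Therefore $\mathcal O$ contains a class with both entries equal to $N/4+o(N)$. The lowest state of that class fills the lower half of the band up to $o(N)$ modes, and has $\mathcal E_0=(2-2/\pi)N+o(N)$. This contradicts (\ref{high}) and the minimality of $s$, which proves the claim.

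So every orbit of $G_q$ other than $\{q\}$ and $\{\bar q\}$ contains one of the four classes (\ref{four}). Each sector contains at least one such orbit. We conclude that \textit{in each sector, all labels other than $q$ and $\bar q$ lie in a single orbit of $G_q$.}

Let $\mathcal R$ be the space of real vectors $n$ with $\sum_sn_sE_s=0$ identically. It is $G$-invariant, so the orthogonal projector $\Pi$ onto it commutes with $G$. Let $\mathbf 1_s$ be the unit vector at the label $s$. Then $\Pi\mathbf 1_q$ is fixed by $G_q$, so it equals $y_1\mathbf 1_q+y_2\mathbf 1_{\bar q}$ plus a vector which is constant on each sector. Since it lies in $\mathcal R$, the function $y_1E_q+y_2E_{\bar q}$ is a combination of sector traces, and equals its own average over $G$:
\begin{align}
y_1E_q+y_2E_{\bar q}=y_1\frac{\tau}{D}+y_2\frac{\bar\tau}{\bar D}. \nonumber
\end{align}
Here $\tau,D$ and $\bar\tau,\bar D$ refer to the sectors of $q$ and $\bar q$. Differentiate in $h$ and in $g$ at $g=0$, and let $\kappa\to0$. We have $\partial_hE_{\bar q}=-\partial_hE_q=N+O(1)$. The label $\emptyset$ is fully polarized and $W_{kl}=O(1/N)$ by (\ref{W}), so (\ref{diag}) gives $\partial_gE_q=\partial_gE_{\bar q}=N+O(1)$. By (\ref{traces}), the derivatives of $\tau/D$ and $\bar\tau/\bar D$ are $O(2^{-N/2})$. Hence $|y_1\pm y_2|\le O(1/N)(|y_1|+|y_2|)$, which forces $y_1=y_2=0$.

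Thus $\Pi\mathbf 1_q$ is constant on sectors. Every label is conjugate under $G$ to one of the four $q$, so all of $\mathcal R$ is constant on sectors. The relations of this form are read off from (\ref{traces}), and we arrive at our main result.

\medskip\noindent\textbf{Result 2.} \textit{There is an absolute constant $N_0$ such that the following holds for $N\ge N_0$ and generic parameters. Let $p_\mu,r_\mu$ be the parity and reflection eigenvalues of the level $E_\mu$. Rational numbers $n_\mu$ satisfy $\sum_\mu n_\mu E_\mu=0$ if and only if}
\begin{align}
n_\mu=x_0+x_1p_\mu\quad(N\text{ even}),\qquad n_\mu=x_0+x_1p_\mu+x_2r_\mu\quad(N\text{ odd}) \label{main}
\end{align}
\textit{for some rational $x_0,x_1,x_2$.}\medskip

A resonance is a nonzero integer relation with $\sum_\mu n_\mu=0$, and its order is $\frac12\sum_\mu|n_\mu|$. The relation $n=p$ has order $2^{N-1}$, and for even $N$ all resonances are its integer multiples. For odd $N$ the zero sum requires $x_2=-2^\ell x_0$, and $2x_0$ is an integer. If $x_0=0$ we again get a multiple of $p$. Otherwise $\sum|n_\mu|\ge|\sum n_\mu r_\mu|\ge2^{N+\ell-1}-2^\ell>2^N$. Therefore \textit{the $k$-th no-resonance condition holds if and only if $k<2^{N-1}$.}

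\section{X-STATE AND BELL DIAGONAL STATE}
Let the parameters be generic and $N\ge2$. By (\ref{fid}), $\mathcal F(t)=1$ if and only if $(E_\mu-E_\nu)t\in2\pi\mathbb Z$ whenever $\rho_{\mu\nu}\ne0$. Result 1 then leaves three possibilities for an arbitrary state. If $\rho$ is a function of $H$, it is stationary. If exactly one pair $\mu<\nu$ has $\rho_{\mu\nu}\neq0$, it is periodic, with
\begin{align}
\mathcal F(t)=1-\frac{4|\rho_{\mu\nu}|^2}{\Tr\rho^2}\,\sin^2\frac{(E_\mu-E_\nu)t}{2}. \label{per}
\end{align}
In every other case $\mathcal F(t)<1$ for all $t\ne0$.

For $N\ge N_0$, Result 2 also gives the long time statistics. The time average of $\mathcal F^k$ keeps only the terms of zero total frequency. For $k<2^{N-1}$ it therefore equals the average obtained by replacing the $E_\mu t$ in (\ref{fid}) with independent uniform phases. If $N$ is even and $\rho$ commutes with $P$, the coefficients in each total frequency sum to zero within each parity, and (\ref{main}) allows no such resonance. In that case all moments agree, and the fidelity has exactly the random phase distribution.

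An X-state of $N$ spins \cite{Rau} has nonzero entries only at $\rho_{xx}$ and $\rho_{x\bar x}$, where $x$ is a bit string and $\bar x$ its complement. For even $N$ it commutes with $P$, so the last conclusion applies to it.

The stationary X-states can be found without assuming generic parameters. Let $N=3$ or $N\ge5$, and $J_x\ne\pm J_y$. If $x$ and $y$ differ by flipping two neighbouring spins, then $H_{xy}=H_{\bar x\bar y}=a\pm b\ne0$. The only possible nonzero entries of the commutator are
\begin{align}
[H,\rho]_{xy}=H_{xy}(\rho_{yy}-\rho_{xx}),\quad [H,\rho]_{x\bar y}=H_{xy}(\rho_{y\bar y}-\rho_{x\bar x}),\quad [H,\rho]_{x\bar x}=\mathcal B\,m_x\,\rho_{x\bar x}, \label{comm}
\end{align}
where $m_x$ is the eigenvalue of $\sum_j\sigma^z_j$. They lie at Hamming distances $2$, $N-2$ and $N$, so they must vanish separately. Flips of neighbouring pairs connect all strings of a given parity, and each parity contains a string with $m_x\ne0$. Hence an X-state is stationary if and only if
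\begin{align}
\rho=2^{-N}\left[I+c_1(\sigma^x)^{\otimes N}+c_2(\sigma^y)^{\otimes N}+c_3(\sigma^z)^{\otimes N}\right],\qquad c_1=c_2=0\ \text{ if }\mathcal B\ne0 . \label{stat}
\end{align}
So the three parametric Bell diagonal family persists at zero field, but only one parameter survives in a field. The second parameter found in Ref.~\cite{Vinod} arises because for $N=2$ both strings of odd parity have $m_x=0$.

Next let $N\ge N_0$ with generic parameters, and suppose an X-state is periodic but not stationary. Then the range of $[H,\rho]$ is spanned by two eigenvectors of $H$. It is also spanned by two columns, each with at most $2N-1$ nonzero entries by (\ref{comm}). So some eigenvector $\ket\mu$ has at most $4N-2$ nonzero components. On the other hand, $|\braket{x}{\mu}|^2$ is a residue of the resolvent, and so is a rational function over $\mathbb Q$ of $E_\mu$ and the parameters. If it vanishes at a generic point, it vanishes identically. Applying $G$, it then vanishes for every level of the sector, and $\ket x$ is orthogonal to that sector. This is false for every string of the right parity which is not a palindrome. There are at least $2^{N-1}-2^{\lceil N/2\rceil}>4N-2$ such strings. Thus \textit{an X-state is either one of the states (\ref{stat}), or has $\mathcal F(t)<1$ for all $t\ne0$.}

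As an example, take a Bell diagonal state of two spins and put $\eta=\sqrt{\mathcal B^2+(J_x-J_y)^2/4}$. Its only coherence connects the levels $J_z/2\pm\eta$, and has modulus $|(c_1-c_2)\mathcal B|/4\eta$. Then (\ref{per}) reproduces the fidelity of Ref.~\cite{Vinod}. The corresponding precession is $c_1(t)-c_2(t)=[c_1(0)-c_2(0)](1-2\mathcal B^2\eta^{-2}\sin^2\eta t)$, in place of the factor $\cos^2\eta t$ stated there, and a moving state never reaches a stationary one. As another example, mix $(\ket{0\cdots0}+\ket{1\cdots1})/\sqrt2$, with any positive weight, with $I/2^N$. For generic parameters this state is periodic when $N=2$, while for $N\ge N_0$ it never returns exactly.

\section{Conclusions}
We have determined the stationary and periodic states of the open anisotropic Heisenberg chain in a uniform field, for every length and almost all parameters. For long chains the only rational relations among the levels are the trace relations (\ref{main}), so the no-resonance conditions hold up to the largest possible order without any disorder. The periodic motion of X-states found for two spins then disappears.

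Failure of the $k$-th condition is the vanishing of a polynomial in the couplings \cite{Keating,HuangHarrow,Lee}. The conditions proved here therefore also hold almost everywhere in any linear family of Hamiltonians containing ours. In particular, almost every uniform open spin-1/2 chain with nearest neighbour interactions and fields has nondegenerate gaps. The conjecture of Ref.~\cite{HuangHarrow} for rings is not settled by our argument, and we have no numerical value for $N_0$.

\end{document}
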